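\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hU}{\widehat U}
\newcommand{\hY}{\widehat Y}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{\bf\Large Large Gaps in the Range of Random Walks: A Sharp Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines all real random walks for which the largest gap between the first $n$ positions is tight. For a centered walk in the domain of attraction of the normal law, the largest gap either converges in law or tends to infinity in probability. An explicit series decides which, and its partial sums give the rate of growth. This extends the finite-variance theorem of Vysotsky [{\it Stochastic Process.\ Appl.}, 125 (2015) 1886--1910]. For balanced and regular tails, the criterion is that the power $3/2$ of $x^2\bP(|X|>x)/\bE[X^2\wedge x^2]$ be summable over dyadic $x$. Outside the Gaussian domain, tightness holds exactly for the relatively stable walks whose steps are bounded in the direction of motion.
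\end{abstract}

\section{Introduction and main results}

Let $S=\{S_n:n\ge0\}$ be a real random walk started at $0$. Its steps $X_1,X_2,\dots$ are independent copies of a random variable $X$ with $\bP(X=0)<1$. Put
\[
R_n:=\{S_0,\dots,S_n\},\qquad \underline S_n:=\min R_n,\qquad \overline S_n:=\max R_n .
\]
The connected components of $[\underline S_n,\overline S_n]\setminus R_n$ are the \textit{gaps} of the range. We write $G_n$ for the length of the largest one, with $G_n=0$ if there is none.

We ask for which step laws the sequence $(G_n)$ is tight, and how fast it grows otherwise. The question is connected with several topics.
\begin{itemize}
\item \textit{Order statistics.} The variable $G_n$ is the maximal spacing of the ordered positions of the walk. Spacings near an extreme were studied by Schehr and Majumdar \cite{SM}. Pitman and Tang \cite{PT} found, for every step law, the joint limit of any fixed number of them.
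\item \textit{Iterated processes.} In persistence problems for a process sampled at the positions of a walk, one wants to replace $R_n$ by an interval. This requires a bound on $G_n$, and it was the motivation in \cite{Vys}.
\item \textit{Points of increase.} A long step taken from the running maximum and never undone leaves a gap. Peres \cite{Peres} showed that a symmetric walk of length $n$ has a point of increase with probability $O(1/\log n)$.
\end{itemize}
The closest earlier result is due to Vysotsky \cite{Vys} and concerns centered walks with finite variance. His Proposition~1, whose argument he attributes to Ding and Peres, states that $(G_n)$ is tight, and his Theorem~4 gives the limit law. The proofs use the estimate $O(n^{-1/2})$ for the probability of avoiding an interval, and they depend on the finiteness of the variance. We know of no criterion for infinite variance. As we shall see, finite variance is not necessary for tightness, and the central limit theorem is not sufficient.

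Our results are stated in terms of the following functionals of the step law. For $x>0$ and integers $k\ge0$, let
\[
V(x):=\bE[X^2\wedge x^2],\qquad v_k:=V(2^k),\qquad \eps^\pm_k:=\frac{4^k\,\bP(\pm X>2^k)}{v_k},\qquad \eps_k:=\eps_k^++\eps_k^-\le1 .
\]
For $0\le l\le j\le k$, define
\begin{equation}\label{defp}
A^\pm_{j,k}:=\sum_{i=j}^k\frac{v_k}{v_i}\,\eps_i^\pm,\qquad
B_{j,k}:=\sum_{i=j}^k\frac{v_i}{v_k},\qquad
p^\pm_{l,k}:=\max_{l\le j\le k}\min\Big\{A^\pm_{j,k},\frac1{B_{j,k}}\Big\},
\end{equation}
and
\[
\lambda_{l,k}:=\eps_k^+\,p^-_{l,k}+\eps_k^-\,p^+_{l,k}.
\]
The letters $c,C$ denote positive constants that depend only on the law of $X$, unless a subscript says otherwise. We write $f\asymp g$ if $cg\le f\le Cg$.

\medskip
\textit{\textbf{The Gaussian case.}} Most of the work concerns the following class of walks.

\begin{assumption}\label{G}
$\eps_k\to0$ as $k\to\infty$, and $\bE[X]=0$.
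\end{assumption}

This is the classical condition for attraction to the normal law without centering; see \cite[Chapter~XVII]{Feller}. Under it, $V$ is slowly varying. If $nV(a_n)\sim a_n^2$ and $a_n\to\infty$, then $S_{\lfloor n\cdot\rfloor}/a_n$ converges weakly to a standard Brownian motion $W$.

Let $Y$ be the sequence of partial sums, started at $0$, of those steps $X_t$ for which $S_t>0$. Let $\hY$ be formed in the same way from the variables $-X_t$ for which $S_t\le0$. These are the \textit{Feller chains}: they are independent versions of $S$ conditioned to stay positive and of $-S$ conditioned to stay nonnegative. Let $\cR$ be the union of their ranges, and let $\Gamma\le\infty$ be the supremum of the lengths of the components of $[0,\infty)\setminus\cR$.

\begin{theorem}\label{Thm1}
Under Assumption~\ref{G}, $\bP(G_n\le K)\to\bP(\Gamma\le K)^2$ for every $K>0$. If $X$ is bounded above or below, or if
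\begin{equation}\label{crit}
\sum_{k=0}^\infty\lambda_{0,k}<\infty,
\end{equation}
then $\Gamma<\infty$ a.s., so that $G_n$ converges in law. In every other case $\Gamma=\infty$ a.s., so that $G_n\to\infty$ in probability.
\end{theorem}

The criterion comes from a quantitative statement, in which the size of the gap may depend on $n$. Put
\[
k_n:=\lfloor\log_2a_n\rfloor\qquad\mbox{and}\qquad\Lambda_{l,n}:=\sum_{k=l}^{k_n}\lambda_{l,k}.
\]

\begin{theorem}\label{Thm2}
Under Assumption~\ref{G}, there are constants $l_0$ and $C$ such that the following hold as $n\to\infty$.
\begin{enumerate}
\item[(1)] $\bP(G_n>2^{l+3})\le C\Lambda_{l,n}+o(1)$, uniformly in $l\ge l_0$.
\item[(2)] If $l_n\ge l_0$ and $\Lambda_{l_n,n}\to\infty$, then $\bP(G_n>2^{l_n-2})\to1$.
\end{enumerate}
\end{theorem}

For regular tails, condition \eqref{crit} takes a simple form. It should be compared with finiteness of the variance, which is equivalent to $\sum_k\eps_k<\infty$.

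\begin{corollary}\label{Cor1}
Under Assumption~\ref{G}, the sequence $(G_n)$ is tight if
\[
\sum_{k=0}^\infty\eps_k^{3/2}<\infty .
\]
This condition is also necessary if $\eps_k^+\asymp\eps_k^-$ and $\eps_k\le C\eps_i$ for all sufficiently large $i\le k$.
\end{corollary}

The next corollary exhibits the transition in a one-parameter family. Weak limits are taken on $[-\infty,\infty]$.

\begin{corollary}\label{Cor2}
Let $\bE[X]=0$ and $\bP(X<-x)\asymp x^{-2}\exp\{(\log x)^\beta\}$ for large $x$, where $0<\beta<1$.
\begin{enumerate}
\item[(1)] Suppose that $\bP(X>x)\asymp\bP(X<-x)$. Then $(G_n)$ is tight if and only if $\beta<1/3$. If $\beta=1/3$, every weak limit point of $\log G_n/\log a_n$ is carried by $(0,1)$. If $\beta>1/3$, every weak limit point of $\log(a_n/G_n)/(\log n)^{3(1-\beta)/2}$ is carried by $(0,\infty)$.
\item[(2)] Suppose that $X$ is unbounded above and $\bE[X^2;X>0]<\infty$. Then $(G_n)$ is tight if and only if $\beta<1/2$.
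\end{enumerate}
\end{corollary}

\begin{remark}
Here is an informal explanation of the exponent $3/2$. A gap at distance about $2^k$ from the minimum has to be missed both on the way down and on the way up. Two jumps of size $2^k$ would cost $\eps_k^+\eps_k^-$. It is cheaper to make only one such jump, and to let the other crossing leave a much smaller gap at a point of increase or decrease. We prove that the latter event has probability of order $p^\pm_{l,k}$, which for balanced regular tails is of order $\sqrt{\eps_k}$.
\end{remark}

\textit{\textbf{The non-Gaussian case.}} The remaining walks are classified by means of
\[
\mu(x):=\bE[(X\wedge x)\vee(-x)]\qquad\mbox{and}\qquad\phi(x):=\frac{x\mu(x)}{V(x)} .
\]
The condition $\phi(x)\to\pm\infty$ is the usual condition of relative stability, that is, of $S_n/b_n\to\pm1$ in probability for some $b_n\to\infty$.

\begin{theorem}\label{Thm3}
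Suppose that Assumption~\ref{G} fails. Then $(G_n)$ is tight if and only if either $X$ is bounded above and $\phi(x)\to+\infty$, or $X$ is bounded below and $\phi(x)\to-\infty$, as $x\to\infty$.
\end{theorem}

Theorems~\ref{Thm1} and \ref{Thm3} together decide tightness for every step law, with no moment or regularity hypothesis.

\smallskip
\textit{\textbf{Organization of this paper.}} Section~\ref{S2} collects facts from fluctuation theory and shows that long gaps occur only near the two extremes. Theorems~\ref{Thm1} and \ref{Thm2} and their corollaries are proved in Section~\ref{S3}, and Theorem~\ref{Thm3} in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

Assumption~\ref{G} is in force in this section and the next. We write $\bP_z$ for the law of the walk started at $z$, and set
\[
T_y:=\inf\{t\ge0:S_t>y\},\qquad\tau_y:=\inf\{t\ge0:S_t<y\},\qquad N(s):=\lceil s^2/V(s)\rceil .
\]
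Thus $S_{\lfloor N(s)\cdot\rfloor}/s$ converges weakly to $W$ as $s\to\infty$. Slow variation of $V$ gives $\bE[|X|;|X|>s]\le CV(s)/s$. Truncation at $s$ and Doob's inequality then yield
\begin{equation}\label{maxS}
\bE\Big[\max_{t\le N(s)}|S_t|\Big]\le Cs,\qquad s\ge1 .
\end{equation}
Every statement about $S$, $Y$ and the superscript $+$ has a mirror image for $-S$, $\hY$ and the superscript $-$. We use these without comment.

\subsection{Fluctuation theory}

Let $0=\gamma_0<\gamma_1<\cdots$ be the strict ascending ladder epochs, and put
\[
H_n:=S_{\gamma_n},\qquad\xi_n:=H_n-H_{n-1},\qquad D_n:=H_{n-1}-\min_{\gamma_{n-1}\le t<\gamma_n}S_t .
\]
We abbreviate $(\xi_1,D_1)$ to $(\xi,D)$. Let $U(x):=\sum_{n\ge0}\bP(H_n\le x)$ and $m(x):=\bE[\xi\wedge x]$. The corresponding objects for $-S$ carry a hat. Like every renewal function, $U$ is subadditive and satisfies
\begin{equation}\label{ren}
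\frac{x}{m(x)}\le U(x)\le\frac{2x}{m(x)},\qquad U(x)\,\bP(\xi>x)\le1;
\end{equation}
see \cite{Er} for the first two inequalities.

By \cite[Sections~1 and 2.2]{VW}, $U$ is regularly varying with index $1$, and $U(a_n)\asymp n\,\bP(S_1>0,\dots,S_n>0)$. Moreover, the product of this probability and its analogue for $-S$ is of order $1/n$. Hence
\begin{equation}\label{prod}
U(x)\,\hU(x)\asymp x^2/V(x),\qquad x\ge1 .
\end{equation}
In particular $\hU(x)\asymp x\,m(x)/V(x)$. Potter's bounds \cite[Theorem~1.5.6]{BGT} and the monotonicity of $m$ give
\begin{equation}\label{pot}
\frac{\hU(y)}{\hU(x)}\le C\Big(\frac yx\Big)^{3/4}\qquad\mbox{and}\qquad\frac xy\cdot\frac{\hU(y)}{\hU(x)}\le C\,\frac{V(x)}{V(y)},\qquad1\le y\le x .
\end{equation}
Weak and strict ladder renewal measures are proportional. So the duality lemma \cite[Chapter~XII]{Feller}, combined in the first case with a decomposition at the minimum, shows that for $x,y,z\ge0$,
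\begin{equation}\label{green}
\bE_z\big[\#\{t<\tau_0:S_t\le x\}\big]\le C\hU(z)U(x),\qquad
\bP(\xi>y)\le C\int_{[0,\infty)}\bP(X>y+w)\,\hU(dw).
\end{equation}
The function $\hU$ is harmonic for the walk killed at $\tau_0$; see \cite{BD}.

We need two facts on the Feller chains, due to Feller \cite{Feller} and Bertoin \cite{Ber}; see also \cite[Theorem~1.3 and Lemma~2.1]{PT}. For the first, let $n_+:=\#\{1\le t\le n:S_t>0\}$ and $n_-:=n-n_+$. Form a path $S^*$ of length $n$ by taking the steps $X_t$, $t\le n$, with $S_t\le0$ in reverse order, followed by those with $S_t>0$ in their original order. Then, for every step law,
\begin{equation}\label{fel}
(S^*_t)_{t\le n}\overset{\rm d}=(S_t)_{t\le n},\qquad\mbox{and so}\qquad
R_n-\underline S_n\overset{\rm d}=\cR_n:=\{Y_t:t\le n_+\}\cup\{\hY_t:t\le n_-\}.
\end{equation}
The last minimum of $S^*$ occurs at time $n_-$. By time reversal, $\overline S_n-R_n$ also has the law of $\cR_n$.

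The second fact is that $Y$ and $\hY$ are independent Markov chains tending to infinity. The chain $Y$ is the Doob transform of $S$, killed on stepping out of $(0,\infty)$, by a harmonic function $g\asymp\hU$. The chain $\hY$ is the transform of $-S$, killed on leaving $[0,\infty)$, by $U$. The difference between the two half-lines plays no role below. If $\bP^\uparrow_z$ denotes the law of $Y$ started at $z$, then for events $E$ determined by the path up to $T_x$,
\begin{equation}\label{doob}
\bP_z^\uparrow(E)=\bE_z\Big[\frac{g(S_{T_x})}{g(z)};\,E,\ \mbox{not killed by time }T_x\Big].
\end{equation}
The same formula at the entrance time of $[0,y]$, together with \eqref{pot}, gives
\begin{equation}\label{ret}
\bP^\uparrow_z(\mbox{the chain ever visits }[0,y])\le C(y/z)^{3/4},\qquad1\le y\le z .
\end{equation}

\subsection{Auxiliary lemmas}

The first lemma records elementary properties of the numbers in \eqref{defp}.

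\begin{lemma}\label{Lp}
For $0\le l\le k\le u$,
\[
\eps_k^\pm\le p^\pm_{l,k}\le1,\qquad p^\pm_{l,k+1}\le8p^\pm_{l,k},\qquad p^\pm_{l,k}\le(1+u-k)\,p^\pm_{l,u}.
\]
In particular $\lambda_{l,k}\le\eps_k\le1$. The maximum in \eqref{defp} is attained at some $j$ with $\sum_{i=j}^k\eps^\pm_i\le2$.
\end{lemma}

\begin{proof}
We drop the superscripts. The first claim follows from $A_{k,k}=\eps_k$ and $B_{j,k}\ge B_{k,k}=1$. Since $v_k\le v_{k+1}\le4v_k$ and $\eps_{k+1}\le4\eps_k$, we have $A_{j,k+1}\le8A_{j,k}$ and $B_{j,k+1}\ge B_{j,k}/4$ for $j\le k$, and $A_{k+1,k+1}\le4p_{l,k}$. This gives the second claim. The third follows from $A_{j,u}\ge A_{j,k}$ and $B_{j,u}\le B_{j,k}+u-k$. Finally, if $j<k$ and $A_{j+1,k}\ge1$, then the term of index $j+1$ in \eqref{defp} equals $1/B_{j+1,k}>1/B_{j,k}$. So a maximizer satisfies $j=k$ or $A_{j+1,k}<1$.
\end{proof}

Next come estimates on overshoots and ladder variables. Put $\bar\eps^{\,\pm}_k:=\sum_{u\ge k}2^{-(u-k)/2}\eps^\pm_u$, which tends to $0$.

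\begin{lemma}\label{Llad}
\begin{enumerate}
\item[(1)] For integers $k,d\ge0$ and $0\le z\le2^{k+d}$, the $\bP^\uparrow_z$-probability that some step up to time $T_{2^{k+d}}$ exceeds $2^k$ is at most $C_d\,\bar\eps^{\,+}_k$.
\item[(2)] For $x,z\ge0$ we have $\bP_z(T_x<\tau_0)\le\hU(z)/\hU(x)$. If $z\le x$, then also $\bP_z(T_x<\tau_0)\ge c\,\hU(z)/\hU(x)$.
\item[(3)] If $\sum_{i=j}^k\eps_i^+\le2$, then $m(2^k)\le Cm(2^j)$.
\item[(4)] For $x\ge1$, the mean number of ladder epochs $\gamma_n$, $n\ge0$, before the exit from $[-x,x]$ is at least $cU(x)$. For $x\ge2$, we have $\bP(\xi>x,\,D\le x)\ge c\,\hU(x)\,\bP(X>2x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{prod} and \eqref{pot},
\begin{equation}\label{bar}
U(2^k)\sum_{u\ge k}\hU(2^u)\,\bP(X>2^u)\le C\sum_{u\ge k}\frac{U(2^k)}{U(2^u)}\,\eps_u^+\le C\bar\eps^{\,+}_k .
\end{equation}

(1) Sum over the time of the large step and use \eqref{green}. The probability is at most
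\[
CU(2^{k+d})\,\bE\big[\hU(2^{k+d}+X);X>2^k\big],
\]
and \eqref{bar} applies.

(2) The upper bound follows by optional stopping. For large $x$, part (1) shows that the chain first exceeds $x$ at a point of $(x,2x]$ with probability at least $1/2$. The lower bound then follows from \eqref{doob}. For bounded $x$ it follows from $\bP_z(T_x<\tau_0)\ge\bP_0(T_x<\tau_0)>0$.

(3) By \eqref{ren}, \eqref{green} and \eqref{bar},
\[
m(2^{i+1})/m(2^i)\le1+U(2^i)\,\bP(\xi>2^i)\le1+C\bar\eps^{\,+}_i .
\]
It remains to note that $\sum_{i=j}^k\bar\eps^{\,+}_i\le C\sum_{i=j}^k\eps^+_i+C$.

(4) Once the walk has left $[-x,x]$ through the bottom, the mean number of further ladder heights in $[0,x]$ is at most $U(x)$. The mean number before the exit is therefore at least $U(x)\bP(T_x<\tau_{-x})$, which is at least $cU(x)$ by (2). For the second claim, write
\[
\bP(\xi>x,\,D\le x)\ge\bP(X>2x)\sum_{t\ge0}\bP(R_t\subset[-x,0]).
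\]
By time reversal, the sum is at least the mean number of descending ladder epochs before the exit from $[-x/2,x/2]$.
\end{proof}

The third lemma identifies the range near its minimum with $\cR$.

\begin{lemma}\label{Lcoup}
We have
\[
\lim_{\delta\to0}\liminf_{n\to\infty}\bP\big(\cR_n\cap[0,\delta a_n]=\cR\cap[0,\delta a_n],\ \max\cR_n>2\delta a_n\big)=1 .
\]
\end{lemma}

\begin{proof}
By \eqref{fel}, $(Y_{n_+},\hY_{n_-})$ has the law of $(S_n-\underline S_n,-\underline S_n)$. So both coordinates exceed $\sqrt\delta\,a_n$ with a probability that tends to $1$ as $n\to\infty$ and then $\delta\to0$. By \eqref{ret}, a chain that has exceeded $\sqrt\delta\,a_n$ returns to $[0,\delta a_n]$ with probability at most $C\delta^{3/8}$.
\end{proof}

The last lemma rules out long gaps away from the extremes. A \textit{$K$-hole} of a set, or of a path, is a closed interval of length $K$ that it does not meet. Call $K>0$ \textit{admissible} if $X$ is non-arithmetic, or if the support of $X$ generates $h\mathbb Z$ and $K\ge h$. By recurrence, for admissible $K$ and every $y$, the probability that $R_t$ has a $K$-hole in $[-y,y]$ tends to $0$ as $t\to\infty$.

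Given an interval $J$ and $s>0$, we group the visits to $J$ into \textit{$s$-trials}. The first trial starts at the first visit to $J$. Each trial lasts $N(s)$ steps, and the next one starts at the first visit to $J$ at or after its end. Thus every visit to $J$ lies in $[\sigma,\sigma+N(s))$ for the starting time $\sigma$ of some trial.

\begin{lemma}\label{Lbulk}
Let $K$ be admissible and $\delta>0$. The probability that some $K$-hole of $R_n$ meets $[\underline S_n+\delta a_n,\overline S_n-\delta a_n]$ tends to $0$.
\end{lemma}

\begin{proof}
The local time $\ell(y)$ of $W$ at time $1$ is a.s.\ continuous in $y$, and it is positive in the interior of $W([0,1])$; see \cite{Ray}. Choose $c_0>0$ such that $\bP(\inf_{|y|\le1}\ell(y)>c_0)>c_0$, and an integer $Q\ge12/c_0^2$.

\textbf{Step 1.} Split an interval $J$ of length $s$ into $Q$ equal \textit{children}. Call an $s$-trial for $J$ \textit{rich} if it visits each child at least $c_0N(s)/Q$ times. By the invariance principle there is $s_0$ such that, for $s\ge s_0$, each trial is rich with conditional probability at least $c_0$, and $N(s)\ge Q^2N(s/Q)/2$.

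Let $\nu(J)$ be the number of $|J|$-trials for $J$ completed by time $n$. Let $L\ge1$ be an integer and $s\ge s_0$. If $\nu(J)\ge L$ and at least $c_0L/2$ of the first $L$ trials are rich, then every child $J'$ satisfies
\[
\nu(J')\ge\frac{c_0L}2\cdot\frac{c_0N(s)}{QN(s/Q)}-1\ge2L .
\]
Hence, by Chernoff's bound,
\begin{equation}\label{chain}
\bP\big(\nu(J)\ge L,\ \nu(J')<2L\mbox{ for some child }J'\big)\le e^{-c_0L/8}.
\end{equation}

\textbf{Step 2.} Fix $\kappa>0$ and partition $\mathbb R$ into cells of length $\eta a_n$. By the invariance principle and the positivity of $\ell$, there is $b>0$, not depending on $\eta$, with the following property. For small $\eta$ and large $n$, with probability at least $1-\kappa$, every cell meeting $[\underline S_n+\delta a_n,\overline S_n-\delta a_n]$ lies in $[-a_n/b,a_n/b]$ and is visited at least $b\eta n$ times. Since $N(\eta a_n)\sim\eta^2n$, these cells have $\nu\ge L:=\lfloor b/(2\eta)\rfloor$.

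Subdivide the cells repeatedly until their length first drops below $s_0$. This takes $d_n\to\infty$ generations. By \eqref{chain}, outside an event of probability at most
\[
\frac2{b\eta}\sum_{d\ge0}Q^d\exp\{-c_02^dL/8\},
\]
every final descendant of the cells above has $\nu\ge2^{d_n}$. This bound tends to $0$ with $\eta$.

Choose $t_0$ such that $R_{t_0}$ has no $K$-hole in $[-s_0-K,s_0+K]$ with probability at least $1/2$. A final descendant with $2^{d_n}$ visits gives rise to at least $2^{d_n}/t_0-1$ successive runs of $t_0$ steps that start in it. The probability that this happens and that some $K$-hole of $R_n$ still meets it is at most $2^{1-2^{d_n}/t_0}$. There are at most $2Q^{d_n}/(b\eta)$ final descendants, so their total contribution vanishes. Let $n\to\infty$, then $\eta\to0$, and then $\kappa\to0$.
\end{proof}

\section{The Gaussian case}\label{S3}

We first estimate from both sides the probability that one crossing leaves a hole, and then treat the two Feller chains together. Fix an admissible $K_0$. By Lemma~\ref{Lbulk} and the invariance principle, we can choose $l_0\ge2$ with $2^{l_0}\ge K_0$ such that
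\begin{equation}\label{fill}
\bP\big(R_{N(s)}\mbox{ has no $K_0$-hole in }[-16s,16s]\big)\ge c,\qquad s\ge2^{l_0}.
\end{equation}

Let $s=2^i$ with $i\ge l_0$, and let $J=[-8s,8s]$. Call a time $t$ \textit{open} if $S_t\in J$ and $R_t$ has a $K_0$-hole in $J$. We consider three events at scale $s$.
\begin{itemize}
\item The \textit{jump} event $\mathcal J$: there is an open time $t$ with $X_{t+1}>s$.
\item The \textit{descent} event $\mathcal D_d$: after some open time, the walk falls below $-2^ds$ without first travelling from $(-\infty,0)$ to $(2s,\infty)$.
\item The \textit{escape} event $\mathcal E_y$: from some open time on, the walk exceeds $y$ before it is negative.
\end{itemize}

\begin{lemma}\label{Lloc}
For all $z\in\mathbb R$, $d\ge0$ and $y\ge s$,
\[
\bP_z(\mathcal J)\le C\eps_i^+,\qquad\bP_z(\mathcal D_d)\le C2^{-d/4},\qquad\bP_z(\mathcal E_y)\le C\,\hU(s)/\hU(y).
\]
\end{lemma}

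\begin{proof}
Every open time belongs to an $s$-trial for $J$ that starts at an open time. By \eqref{fill}, the mean number of such trials is at most $C$. It is therefore enough to prove each bound conditionally on the past at the start $\sigma$ of a trial, with the open time restricted to that trial. For $\mathcal J$ this gives $N(s)\bP(X>s)\le2\eps_i^+$.

Put $M:=8s+\max_{t\le N(s)}|S_{\sigma+t}-S_\sigma|$, which has mean at most $Cs$ by \eqref{maxS}. For $\mathcal E_y$, either $M>y$, or the trial ends in $[0,M]$ and the walk then exceeds $y$ before it is negative. By Lemma~\ref{Llad}(2), the probability is at most $\bE[\hU(M)]/\hU(y)$. Subadditivity gives $\hU(M)\le(1+M/s)\hU(s)$, and the bound follows.

For $\mathcal D_d$, let $b:=2^{d/3}$. We have $\bP(M>bs)\le C/b$. If $M\le bs$, the trial ends in $[-bs,bs]$ and the fall is still to come. From there, the first negative position is below $-b^2s$ with probability at most
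\[
\hU(bs)\,\bP(\widehat\xi>b^2s)\le\hU(bs)/\hU(b^2s).
\]
From a point of $[-b^2s,0)$, the walk falls below $-b^3s$ before it exceeds $2s$ with probability at most $U(b^2s+2s)/U(b^3s)$. By \eqref{pot}, both ratios are at most $Cb^{-3/4}=C2^{-d/4}$.
\end{proof}

These bounds can be multiplied. Indeed, the first time at which $\mathcal J$ or $\mathcal D_d$ is seen to have occurred is a stopping time, and a later open time is still open for the path restarted at any earlier stopping time.

The next lemma bounds the probability of an approximate point of increase. The search through successive candidates follows the idea of Burdzy's proof \cite{Bur} that Brownian motion has no points of increase.

\begin{lemma}\label{Linc}
Let $r=2^j$ and $x=2^k$ with $0\le j\le k$, and let $z\le0$. Call a ladder point of height $H\in[0,3x]$ \emph{good} if the walk stays in $[H-3r,\infty)$ from then until $T_{4x}$. Under $\bP_z$, a good ladder point exists with probability at most $C/B_{j,k}$.
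\end{lemma}

\begin{proof}
The first \textit{candidate} is the first ladder point of nonnegative height. Given a candidate of height $H$, wait until the walk falls below $H-3r$, and let the next candidate be the first ladder point after the fall. If some ladder point is good, then so is the last candidate at or before it.

The heights of the candidates form a delayed renewal process. By Lemma~\ref{Llad}(2), its increment $\zeta$ satisfies
\[
\bP(\zeta>y)\ge\bP(T_y<\tau_{-3r})\ge c\,\hU(r)/\hU(y),\qquad y\ge r .
\]
Hence $\bE[\zeta\wedge x]\ge c\,\hU(r)\sum_{i=j}^k2^i/\hU(2^i)$. By \eqref{ren} for this renewal process, the mean number of candidates in $[0,3x]$ is at most $6x/\bE[\zeta\wedge x]$. Each of them is good with conditional probability at most $\hU(3r)/\hU(x)$. The probability in question is thus at most
\[
C\Big(\sum_{i=j}^k\frac{2^i\,\hU(x)}{x\,\hU(2^i)}\Big)^{-1}\le\frac C{B_{j,k}},
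\]
by the second inequality in \eqref{pot}.
\end{proof}

We can now bound the probability that a crossing leaves a hole. A \textit{crossing step} for an interval $I$ is a step from below $I$ to above $I$. For $l\le k$ and $x=2^k$, let $\mathcal H_{l,k}$ be the event that the path up to $T_{4x}$ has a $2^l$-hole $I\subset[0,2x]$ whose crossing steps are all at most $2x$.

For $s=2^i$ with $l\le i\le k$, an \textit{$s$-box} is an interval $[bs,(b+2)s]\subset[0,2x]$ with $b$ an integer. There are fewer than $2x/s$ of them, and every interval of length $2^l$ in $[0,2x]$ lies in one. When we apply Lemma~\ref{Lloc} to a box, we first translate the box to $[0,2s]$.

\begin{proposition}\label{Pup}
For $l_0\le l\le k$ and $z\le0$, we have $\bP_z(\mathcal H_{l,k})\le Cp^+_{l,k}$.
\end{proposition}

\begin{proof}
Write $p=p^+_{l,k}$. If $p=0$, no step exceeds $2^l$ and the event is null. So we may assume that $0<p\le p_0$, for a small constant $p_0$. Let $j$ be the least integer in $[l,k]$ with $A^+_{j,k}\le p$. It exists because $A_{k,k}^+=\eps^+_k\le p$. On $\mathcal H_{l,k}$, take a hole $I$ as in the definition and let $\Delta\in(2^l,2x]$ be its largest crossing step. We distinguish three cases.

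\textbf{Case 1: $\Delta>2^j$.} Then $s<\Delta\le2s$ for some $s=2^i$ with $j\le i\le k$. Consider an $s$-box containing $I$. All crossing steps begin and end at open times. The largest one realizes $\mathcal J$, and $\mathcal E_x$ occurs from the end of the last one. By Lemma~\ref{Lloc} and \eqref{pot}, this case has probability at most
\[
C\sum_{i=j}^k2^{k-i}\,\eps_i^+\,\frac{\hU(2^i)}{\hU(2^k)}\le CA^+_{j,k}\le Cp .
\]

In the other two cases $\Delta\le2^j$. Then $j>l$ and $A^+_{j-1,k}>p$, which by \eqref{defp} forces $B_{j-1,k}\ge1/p$. Put
\[
q:=\frac{v_k}{v_j\,p}\ge\frac1{p_0},\qquad d:=\lceil4\log_2q\rceil,\qquad r:=2^{j+d}.
\]

\textbf{Case 2: $\Delta\le2^j$, and the walk falls below $\min I-2r$ between its first crossing step and $T_{4x}$.} Consider a $2^j$-box containing $I$. The event $\mathcal D_d$ occurs from the end of the last crossing step before the fall. Afterwards, $\mathcal E_x$ occurs from the end of the last crossing step of all. This case has probability at most
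\[
C2^{k-j}\,2^{-d/4}\,\frac{\hU(2^j)}{\hU(2^k)}\le C\,\frac{v_k}{v_j\,q}=Cp .
\]

\textbf{Case 3: $\Delta\le2^j$, and there is no such fall.} For $i\le j+d$, Potter's bounds give
\[
v_i/v_k\le C2^{d/8}\,v_j/v_k\le Cq^{-1/2}/p .
\]
So the terms of $B_{j-1,k}$ with $i<j+d$ add up to at most $C(d+1)q^{-1/2}/p$. This is at most $1/(2p)$ if $p_0$ is small enough. It follows that $j+d\le k$ and $B_{j+d,k}\ge1/(2p)$. The first crossing step ends at a ladder point of height at most $\min I+2^j$, and this point is good in the sense of Lemma~\ref{Linc}. Hence this case has probability at most $C/B_{j+d,k}\le Cp$.
\end{proof}

The matching lower bound is a second moment estimate.

\begin{proposition}\label{Plow}
Let $l_0\le l\le k$ and $x=2^k$. With $\bP_0$-probability at least $cp^+_{l,k}$, the path up to $T_{4x}$ stays in $[-x,\infty)$ and has a $2^{l-2}$-hole in $[0,2x]$.
\end{proposition}

\begin{proof}
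We may assume that $p^+_{l,k}>0$. Let $j$ be the maximizer provided by Lemma~\ref{Lp}, and put $w_i:=U(2^i)/\hU(2^i)$. By \eqref{ren} and \eqref{prod}, $w_i\asymp v_i/m(2^i)^2$. So Lemma~\ref{Llad}(3) gives
\begin{equation}\label{w}
w_k/w_i\asymp v_k/v_i,\qquad j\le i\le k .
\end{equation}
Let $Z$ be the number of indices $n\ge1$ with the following three properties:
\begin{enumerate}
\item[(a)] $\gamma_{n-1}$ precedes the exit from $[-x,x]$;
\item[(b)] $\xi_n>2^{j-1}$ and $D_n\le x$;
\item[(c)] after $\gamma_n$, the walk exceeds $H_n+4x$ before it falls below $H_n-\xi_n/2$.
\end{enumerate}
For such an $n$, the interval $(H_{n-1},H_{n-1}+\xi_n/2)$ is not visited up to $T_{4x}$. Thus $\{Z>0\}$ is contained in the event of the proposition.

Put $b:=\bE[\hU(\xi\wedge x);\,\xi>2^{j-1},\,D\le x]$. By Lemma~\ref{Llad}(2), the conditional probability of (c) is of order $\hU(\xi_n\wedge x)/\hU(x)$. Together with Lemma~\ref{Llad}(4), this gives $\bE[Z]\asymp w_kb$. By \eqref{pot}, Lemma~\ref{Llad}(4) and \eqref{prod},
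\[
b\ge c\sum_{i=j}^k\hU(2^i)\,\bP(\xi>2^{i-1},\,D\le x)\ge c\sum_{i=j}^k\hU(2^i)^2\,\bP(X>2^i)\ge c\sum_{i=j}^k\frac{\eps_i^+}{w_i}.
\]
Hence $\bE[Z]\ge cA^+_{j,k}$, by \eqref{w}.

For $y\ge2^{j-2}$, the mean number of ladder heights in $[0,x]$ reached before $\tau_{-y}$ is at most
\[
U(2^j)+\sum_{i=j+1}^k\bP(T_{2^{i-1}}<\tau_{-y})\,U(2^i)\le C\,\hU(y\wedge x)\sum_{i=j}^kw_i .
\]
If $n<n'$ are both counted by $Z$, then the walk restarted at $\gamma_n$ reaches the ladder point of index $n'-1$, at relative height at most $x$, before it falls by more than $\xi_n/2$. The strong Markov property at $\gamma_{n-1}$, $\gamma_n$ and $\gamma_{n'-1}$ therefore yields
\[
\bE[Z(Z-1)]\le C\,U(x)\cdot b\sum_{i=j}^kw_i\cdot\frac b{\hU(x)}\le C\,\bE[Z]^2\,B_{j,k}.
\]
Consequently $\bP(Z>0)\ge\bE[Z]^2/\bE[Z^2]\ge c\min\{A^+_{j,k},1/B_{j,k}\}=cp^+_{l,k}$.
\end{proof}

We turn to the holes common to the two Feller chains.

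\begin{proposition}\label{P2up}
Let $l\ge l_0$, $k\ge l+2$ and $x=2^k$. Then
\[
\bP\big(\cR\mbox{ has a $2^l$-hole in }[x,3x]\big)\le C\sum_{u\ge l}2^{-|u-k|/4}\lambda_{l,u}.
\]
\end{proposition}

\begin{proof}
Let $O$ be the event that $Y$ makes a step larger than $x/4$ by the time it first exceeds $8x$, and define $\widehat O$ likewise. Put $k':=k-2$. Lemma~\ref{Llad}(1) gives $\bP(O)\le C\bar\eps^{\,+}_{k'}$. The \textit{segment} of a chain is its part between the first passages above $x/2$ and above $8x$. Outside $O$, the segment of $Y$ starts in $(x/2,x)$ and ends below $9x$. So by \eqref{doob}, for any event $E$ concerning the segment,
\begin{equation}\label{dom}
\bP(E\setminus O)\le C\sup_{x/2<z<x}\bP_z(E).
\end{equation}

\textbf{Step 1.} By \eqref{dom} and Proposition~\ref{Pup}, $\hY$ has a $2^l$-hole in $[x,3x]$ with probability at most $C(\bar\eps^{\,-}_{k'}+p^-_{l,k})$. By independence, symmetry and Lemma~\ref{Lp}, the contribution of $O\cup\widehat O$ is at most
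\[
C\big(\bar\eps^{\,+}_{k'}\,\bar\eps^{\,-}_{k'}+\bar\eps^{\,+}_{k'}\,p^-_{l,k'}+\bar\eps^{\,-}_{k'}\,p^+_{l,k'}\big).
\]
For $k'\le u'\le u$, the same lemma gives $\eps_u^\pm\eps^\mp_{u'}\le\eps_u^\pm p^\mp_{l,u'}\le(1+u-k')\lambda_{l,u}$. Hence this contribution is at most $C\sum_{u\ge k'}2^{-(u-k')/4}\lambda_{l,u}$.

\textbf{Step 2.} Suppose that neither $O$ nor $\widehat O$ occurs, and that $I\subset[x,3x]$ is a $2^l$-hole of $\cR$. Let $i$ be the largest integer such that one of the two segments makes a step larger than $2^i$ from a point within distance $4\cdot2^i$ of $I$. A crossing step of size in $(2^u,2^{u+1}]$ is such a step for the integer $u$. Hence $l\le i<k$, and with $s=2^i$ all crossing steps of both segments are at most $2s$. By maximality, so are all steps from points within distance $8s$ of $I$.

Cover $[x,3x]$ by $s$-boxes as before, take one containing $I$, and translate it to $[0,2s]$. Suppose that the step defining $i$ belongs to $Y$. It begins and ends at open times, so it realizes $\mathcal J$. The event $\mathcal E_x$ then occurs from the end of this step or from the end of the last crossing step, whichever is later. By \eqref{dom}, Lemma~\ref{Lloc} and \eqref{pot}, this has probability at most $C\eps_i^+(s/x)^{3/4}$.

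The segment of $\hY$ starts below the box and realizes $\mathcal H_{l,i}$. The step that first takes it above $4s$ is either a crossing step or starts in $[0,4s]$. So this step is at most $2s$, and $T_{4s}$ is an open time. The event $\mathcal E_x$ occurs from $T_{4s}$ or from the end of the last crossing step, whichever is later. By \eqref{dom}, Proposition~\ref{Pup} and Lemma~\ref{Lloc}, this has probability at most $Cp^-_{l,i}(s/x)^{3/4}$.

Multiply the two bounds, add the term with the chains exchanged, and sum over the boxes and over $i$. The result is at most $C\sum_{i=l}^k2^{-(k-i)/2}\lambda_{l,i}$.
\end{proof}

\begin{proposition}\label{P2low}
If $l_0$ is large enough, the following holds. Let $l_0\le l_n\le k_n'$ be integers with $\sum_{k=l_n}^{k'_n}\lambda_{l_n,k}\to\infty$. Then $\cR$ has a $2^{l_n-2}$-hole in $[0,2^{k'_n}]$ with probability tending to $1$.
\end{proposition}

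\begin{proof}
Write $l=l_n$ and fix an integer $L\ge5$. For $k\ge l$ and $x=2^k$, let $\mathcal G_k$ be the $\sigma$-field generated by the two chains up to their first passages above $x$. Let $E_k\in\mathcal G_k$ be the event that both chains are then in $(x,2x]$. By Lemma~\ref{Llad}(1), $\bP(E_k)\to1$ as $k\to\infty$. Let $F_k\in\mathcal G_{k+L}$ be the event that the chains, stopped on exceeding $2^Lx$, have a common $2^{l-2}$-hole in $[3x,6x]$. We claim that
\begin{equation}\label{cond}
\bP(F_k\,|\,\mathcal G_k)\ge c_L\,\lambda_{l,k+4}\,\mathbf 1_{E_k}.
\end{equation}

Start $S$ and $-S$ at points of $(x,2x]$. Require $S$ to stay in $[x/2,3x)$ until it makes a step larger than $16x$, and then to exceed $2^Lx$ before it falls below $7x$. The mean exit time from $[x/2,3x)$ is at least $cN(x)$. So this has probability at least $c_LN(x)\bP(X>16x)\ge c_L\eps^+_{k+4}$.

Require $-S$ to first exceed $3x$ at a point $y\le4x$, without falling below $x/2$. Require it next to realize the event of Proposition~\ref{Plow} translated by $y$, and finally to exceed $2^Lx$ before it falls below $13x/2$. For large $l_0$, the invariance principle, Proposition~\ref{Plow} and Lemma~\ref{Llad}(2) show that this has probability at least $c_Lp^-_{l,k}\ge c_L8^{-4}p^-_{l,k+4}$.

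Both paths stay positive and end above their starting points. By \eqref{doob}, the same bounds therefore hold for the chains, up to a constant. Together the two events imply $F_k$. Exchanging the roles of the chains gives \eqref{cond}.

Choose a residue class $\mathcal K$ modulo $L$ in $[l,k'_n-4]$ for which $\Sigma:=\sum_{k\in\mathcal K}\lambda_{l,k+4}$ is largest. Then $\Sigma\to\infty$. Since $\lambda_{l,k}\le1$ and $\bP(E_k)\to1$, the mean of $\sum_{k\in\mathcal K}\lambda_{l,k+4}\mathbf 1_{E_k^c}$ is $o(\Sigma)$. The partial products of $\mathbf 1_{F_k^c}\exp\{\bP(F_k\,|\,\mathcal G_k)\}$ along $\mathcal K$ form a supermartingale. Hence
\[
\bP(\mbox{no $F_k$ with $k\in\mathcal K$ occurs})\le e^{-c_L\Sigma/2}+o(1)\to0 .
\]
By \eqref{ret}, the hole given by the first $F_k$ that occurs is visited later with probability at most $C2^{-3L/4}$. As $L$ is arbitrary, the proposition follows.
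\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm2}}]
(1) Let $\delta\in(0,1)$. By Lemma~\ref{Lbulk}, with probability tending to $1$, every point of a gap longer than $K_0$ is within distance $\delta a_n$ of $\underline S_n$ or $\overline S_n$. Apply \eqref{fel} and Lemma~\ref{Lcoup} at both extremes. We obtain
\[
\bP(G_n>2^{l+3})\le2\,\bP\big(\cR\mbox{ misses an interval in $[0,a_n]$ of length $2^{l+3}$}\big)+e_{n,\delta},
\]
where $e_{n,\delta}$ does not depend on $l$ and $\lim_{\delta\to0}\limsup_ne_{n,\delta}=0$. Such an interval contains a $2^l$-hole with left endpoint at least $2^{l+2}$. This hole lies in $[2^k,3\cdot2^k]$ for some $k$ with $l+2\le k\le k_n$. By Proposition~\ref{P2up}, the probability on the right is at most
\[
C\sum_{k\le k_n}\sum_{u\ge l}2^{-|u-k|/4}\lambda_{l,u}\le C\Lambda_{l,n}+C\sup_{u>k_n}\eps_u .
\]

(2) Put $k'_n:=k_n-\lfloor\Lambda_{l_n,n}/2\rfloor$. Since $\lambda_{l,k}\le1$, Proposition~\ref{P2low} applies. Moreover $2^{k_n'}=o(a_n)$, so $\max\cR_n>2^{k'_n}$ with probability tending to $1$. As $0\in\cR_n\subset\cR$, the hole then lies in a gap of $\cR_n$, and \eqref{fel} concludes the proof.
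\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm1}}]
If $K$ is not admissible, then $\bP(\Gamma\le K)=0$ and $\bP(G_n\le K)\to0$. So let $K$ be admissible.

\textbf{Step 1.} Fix $\kappa>0$. Choose an integer $r$ and an event $E$, depending on the first $r$ steps of the two chains, that differs from $\{\Gamma\le K\}$ by a set of probability less than $\kappa$. For a finite path, let $\chi^-$ be the indicator that there are $r$ steps on each side of its last minimum and that the two pieces, read away from the minimum, satisfy $E$. Let $\chi^+$ be the same functional of the path with its steps in reverse order. By \eqref{fel} and Lemmas~\ref{Lcoup} and \ref{Lbulk}, for the path $(S_t)_{t\le n}$,
\begin{equation}\label{chi}
\limsup_{n\to\infty}\big|\bP(G_n\le K)-\bE[\chi^-\chi^+]\big|\le2\kappa .
\end{equation}

\textbf{Step 2.} We show that $\chi^-$ is asymptotically independent of the rescaled path. By \eqref{fel} we may work with $S^*$, for which $\chi^-=\mathbf 1_E$ as soon as $n_\pm\ge r$. Let $\Phi$ be a bounded Lipschitz function on $C[0,1]$, and let $\Phi_n$ be its value at the linear interpolation of $S^*_{n\cdot}/a_n$.

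For fixed $h$, the steps $X_1,\dots,X_h$ occupy consecutive positions in $S^*$. Permuting them leaves the positions of all other steps unchanged, so it changes $S^*$ by at most $2\sum_{t\le h}|X_t|$. Every weak limit point of $(\Phi_n)$ in $L^2$ is thus invariant under finite permutations of the steps. By the Hewitt--Savage law it is constant, and the constant is $\bE[\Phi(W)]$. Hence $\bE[\mathbf 1_E\Phi_n]\to\bP(E)\,\bE[\Phi(W)]$, as required. By time reversal, the same holds for $\chi^+$.

\textbf{Step 3.} Cut the $n$ steps into $Q$ consecutive blocks of nearly equal length, and let $\chi^\pm_b$ be the functionals of block $b$. The blocks are independent. By Step~2, for $b\ne b'$, the variables $\chi^-_b$ and $\chi^+_{b'}$ and the rescaled path converge jointly to independent limits. On the event that the minimum is in block $b$ and the maximum is in block $b'$, we have $\chi^-\chi^+=\chi^-_b\chi^+_{b'}$ outside a set of vanishing probability. The probability that both extremes of $W$ fall in one block tends to $0$ as $Q\to\infty$. It follows that $\bE[\chi^-\chi^+]\to\bP(E)^2$. In view of \eqref{chi}, this proves that $\bP(G_n\le K)\to\bP(\Gamma\le K)^2$.

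\textbf{Step 4.} If $X$ is bounded above or below, then $\lambda_{l,k}=0$ for all large $l$. If \eqref{crit} holds, then $\Lambda_{l,n}\le\sum_{k\ge l}\lambda_{0,k}$, which tends to $0$ as $l\to\infty$. In both cases $(G_n)$ is tight by Theorem~\ref{Thm2}(1), and so $\Gamma<\infty$ a.s.

In the remaining case, fix $l\ge l_0$. Since $\eps_l^\pm>0$, for $j<l\le k$ we have $A^\pm_{j,k}\le A^\pm_{l,k}+C_lv_k\le C_lA^\pm_{l,k}$ and $B_{j,k}\ge B_{l,k}$. Thus $\lambda_{l,k}\ge c_l\lambda_{0,k}$, and $\Lambda_{l,n}\to\infty$. By Theorem~\ref{Thm2}(2), $G_n\to\infty$ in probability, and so $\Gamma=\infty$ a.s.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor1}}]
Replacing $\eps^\pm_i$ by $\eps_i$ in \eqref{defp} can only increase the maximum. As in Lemma~\ref{Lp}, the new maximum is attained at some $j$ with $\sum_{i=j}^k\eps_i\le2$. Since $v_{i+1}\le(1+3\eps_i)v_i$, we have $v_k\le e^6v_j$ for this $j$. Bounding a minimum by a geometric mean, we obtain
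\begin{equation}\label{HL}
\lambda_{l,k}\le C\eps_k\sqrt{\eps_k^*}\le C(\eps_k^*)^{3/2},\qquad\mbox{where}\quad\eps_k^*:=\max_{0\le j\le k}\frac1{k-j+1}\sum_{i=j}^k\eps_i .
\end{equation}
The Hardy--Littlewood maximal inequality in $\ell^{3/2}$ gives $\sum_k\lambda_{0,k}\le C\sum_k\eps_k^{3/2}$. This proves sufficiency.

Now suppose that the two additional conditions hold. We may assume that $X$ is unbounded in both directions, since otherwise $\eps_k=0$ for large $k$. Take $j=k-\lfloor\eps_k^{-1/2}\rfloor$ in \eqref{defp}. For large $l$, this gives
\begin{equation}\label{low32}
\lambda_{l,k}\ge c\,\eps_k^{3/2}\qquad\mbox{whenever}\quad k-l\ge\eps_k^{-1/2}.
\end{equation}
All other $k>l$ satisfy $\eps_k^{3/2}\le(k-l)^{-3}$. Hence \eqref{crit} implies $\sum_k\eps_k^{3/2}<\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor2}}]
In both cases, the formula $V(x)=\int_0^x2y\,\bP(|X|>y)\,dy$ gives $v_k\asymp k^{1-\beta}\exp\{(k\log2)^\beta\}$ for $k\ge1$. So $\eps_k\asymp\eps^-_k\asymp k^{\beta-1}$, and Assumption~\ref{G} holds.

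(1) Put $\theta:=3(1-\beta)/2$. By Corollary~\ref{Cor1}, tightness is equivalent to $\theta>1$. By \eqref{HL} and \eqref{low32}, for large $l$ we have $\lambda_{l,k}\le Ck^{-\theta}$, and $\lambda_{l,k}\ge ck^{-\theta}$ when $k-l\ge Ck^{\theta/3}$.

Let $\theta=1$. The choice $l=\lfloor(1-u)k_n\rfloor$ with $0<u<1/2$ gives $\limsup_n\Lambda_{l,n}\le Cu$. Every sequence $l_n\to\infty$ with $l_n=o(k_n)$ gives $\Lambda_{l_n,n}\to\infty$.

Let $\theta<1$ and take $l=k_n-\lfloor uk_n^\theta\rfloor$. Then $\limsup_n\Lambda_{l,n}\le Cu$ for fixed $u>0$, and $\Lambda_{l,n}\to\infty$ whenever $u=u_n\to\infty$ with $u_nk_n^\theta=o(k_n)$. Since $k_n\asymp\log n$, both assertions follow from Theorem~\ref{Thm2}.

(2) Here $\sum_iv_i\eps_i^+<\infty$, so $\sum_k\eps_k^+p^-_{0,k}<\infty$. For $j\le k/2$ we have $B_{j,k}\asymp k^{1-\beta}$. For $j>k/2$ we have $A^+_{j,k}\le Cv_k/v_j^2$, which decays faster than any power of $k$ because $2^{1-\beta}>1$. Also $A^+_{0,k}\ge\eps_0^+>0$. Hence $p^+_{0,k}\asymp k^{\beta-1}$, and \eqref{crit} is equivalent to $\sum_kk^{2(\beta-1)}<\infty$.
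\end{proof}

\section{The non-Gaussian case}\label{S4}

In this section $X$ is arbitrary. We first show that tightness forces either Assumption~\ref{G} or relative stability. The analytic dichotomy in Step~2 below is known from Kesten and Maller \cite{KM}; a short proof is included for completeness.

\begin{lemma}\label{Ldich}
If $(G_n)$ is tight, then Assumption~\ref{G} holds, or $\phi(x)\to+\infty$, or $\phi(x)\to-\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $f(x):=V(x)/x^2+|\mu(x)|/x$, which tends to $0$, and let $n:=\lfloor1/(200f(x))\rfloor$. Truncation at $\pm x$ and Kolmogorov's inequality give
\[
\bP\Big(\max_{t\le n}|S_t|>x/4\Big)\le n\,\bP(|X|>x)+64\,nV(x)/x^2\le1/2 .
\]
For $t\le n$, consider the event that $|X_t|>x$ and that the walk formed by the other $n-1$ steps stays in $[-x/4,x/4]$. These events are disjoint, and each implies $G_n>x/2$. So $\bP(G_n>x/2)\ge n\,\bP(|X|>x)/2$. Tightness therefore gives $\bP(|X|>x)=o(f(x))$, that is,
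\begin{equation}\label{small}
\frac{x^2\,\bP(|X|>x)}{V(x)}=o\big(1+|\phi(x)|\big).
\end{equation}

\textbf{Step 2.} The functions $V$ and $\mu$ are locally Lipschitz, with $V'(x)=2x\,\bP(|X|>x)$ and $|\mu'(x)|\le\bP(|X|>x)$ almost everywhere. By \eqref{small},
\[
x\phi'(x)=\phi(x)+o\big((1+|\phi(x)|)^2\big).
\]
For each $b>1$, it follows that $x|\phi|'(x)\ge|\phi(x)|/2$ at almost all large $x$ with $1/b\le|\phi(x)|\le b$. Hence $\phi$ tends to $0$, to $+\infty$ or to $-\infty$. If $\phi\to0$, then $\eps_k\to0$ by \eqref{small}. In that case $V$ is slowly varying, $X$ is integrable, and $\bE[X]=\lim_{x\to\infty}\phi(x)V(x)/x=0$.
\end{proof}

The second lemma counts long steps at points of increase. It uses the second moment method, as Peres \cite{Peres} did for symmetric walks.

\begin{lemma}\label{Lrs}
Suppose that $\phi(x)\to+\infty$. If $X\le b$ a.s., then $\bP(G_n\le b)\to1$. If $X$ is unbounded above, then $G_n\to\infty$ in probability.
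\end{lemma}

\begin{proof}
The function $\mu$ is continuous, eventually positive and $o(x)$. So there are $b_n\to\infty$ with $n\mu(b_n)=b_n$ for large $n$. Then $nV(b_n)/b_n^2=1/\phi(b_n)\to0$. Truncation and Chebyshev's inequality give $S_n/b_n\to1$ in probability. In particular $\bP(S_n>0)\to1$.

It follows that $n_-/n\to0$ in probability. By \eqref{fel} and time reversal, the minimum precedes the maximum with probability tending to $1$. If $X\le b$, then $G_n\le b$ on this event.

Now let $X$ be unbounded above. Fix $K>0$, and put $\rho:=\bP(X>K)$ and $q_t:=\bP(\underline S_t=0)=\bP(S_t=\overline S_t)$. The Sparre Andersen identity \cite[Chapter~XII]{Feller} states that
\[
\sum_{t\ge0}q_tz^t=\frac1{1-z}\exp\Big\{-\sum_{t\ge1}\frac{z^t}t\,\bP(S_t<0)\Big\},\qquad0\le z<1 .
\]
Since $\bP(S_t<0)\to0$, the exponential varies slowly in $1/(1-z)$. By Karamata's Tauberian theorem, the monotone sequence $(q_t)$ is slowly varying.

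Let $Z$ count the times $t<n$ such that $S_t=\overline S_t$, $X_{t+1}>K$, and $S_u\ge S_{t+1}$ for $t<u\le n$. Then $Z>0$ implies $G_n>K$, and
\[
\bE[Z]=\rho\sum_{t<n}q_tq_{n-1-t}\sim\rho\,nq_n^2\to\infty .
\]
A piece of $u$ steps has a minimum at its start and a maximum at its end with probability at most $q^2_{\lfloor u/2\rfloor}$, as one sees by considering its two halves. Therefore
\[
\bE[Z(Z-1)]\le2\rho^2\sum_{t+u+w=n-2}q_t\,q^2_{\lfloor u/2\rfloor}\,q_w\sim\rho^2n^2q_n^4 .
\]
Hence $\bP(Z>0)\ge\bE[Z]^2/\bE[Z^2]\to1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm3}}]
Sufficiency follows from Lemma~\ref{Lrs}, applied to $S$ or to $-S$. Conversely, suppose that $(G_n)$ is tight and Assumption~\ref{G} fails. By Lemma~\ref{Ldich}, $\phi(x)\to+\infty$ or $\phi(x)\to-\infty$. By Lemma~\ref{Lrs}, $X$ is bounded above in the first case and bounded below in the second.
\end{proof}

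\end{document}
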